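\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newcommand{\kb}{\bar{k}}
\newcommand{\kx}{k^{\times}}
\newcommand{\qf}[1]{\langle #1\rangle}
\newcommand{\oEiso}{\ensuremath{{}^1\!E^{28}_{6,2}}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Iso}{Iso}
\DeclareMathOperator{\Her}{Her}
\DeclareMathOperator{\rank}{rank}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{prop}[equation]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[Totaro's question: an elementary proof]{Totaro's question for $G_2$, $F_4$, and $E_6$:\\ an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Garibaldi and Hoffmann proved that a $G$-torsor with a zero-cycle of degree $d>0$ has a closed \'etale point of degree dividing $d$ when $G$ is of type $G_2$, reduced of type $F_4$, or simply connected of type ${}^1\!E^0_{6,6}$ or \oEiso. We give a short proof of their theorem, valid over every field. It rests on two observations: a certain linear map between octonion algebras has even rank, and Springer's degree-lowering argument for quadratic forms also works for the cubic norm of an Albert algebra.
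\end{abstract}

\maketitle

Let $G$ be a smooth connected linear algebraic group over a field $k$, and let $X$ be a $G$-torsor. A question of Totaro \cite{Tot}, restricted to this setting, reads:
\begin{equation}\label{ques}
\parbox{4in}{\emph{Does a zero-cycle of degree $d>0$ on $X$ force the existence of a closed point whose residue field is separable over $k$, of degree dividing $d$?}}
\end{equation}
This note gives an elementary proof of the following theorem of Garibaldi and Hoffmann \cite{GH}.

\begin{thm}\label{MT}
Over an arbitrary field $k$, question \eqref{ques} has a positive answer for all torsors under
\begin{itemize}
\item a group of type $G_2$;
\item a reduced group of type $F_4$;
\item a simply connected group of type $E_6$ that is split or has index \oEiso.
\end{itemize}
\end{thm}

Here a group of type $F_4$ is \emph{reduced} if it is the automorphism group of a reduced Albert algebra, that is, of one whose cubic norm is isotropic. The index \oEiso\ of \cite{Ti} is the one of inner type in which exactly the two end vertices $\alpha_1,\alpha_6$ are circled.

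The split cases are due to Totaro \cite[5.1]{Tot}. Since \cite{GH}, positive answers have been found for other groups, such as simply connected groups of rank at most $2$ in characteristic $\ne2$ \cite{BP}, while Gordon-Sarney and Suresh \cite{GS} have shown that the answer is negative in general. The only earlier proof of Theorem \ref{MT} that we know is the original one.

We follow the plan of \cite{GH}, which is to make an Albert algebra reduced by a cubic extension and to split two octonion algebras simultaneously. Each of the main tools is replaced.
\begin{itemize}
\item At the prime $2$, the proof in \cite{GH} uses the linkage theory of Pfister forms, function fields of quadrics, and the Witt kernels of quadratic extensions. We use the parity of the rank of one linear map (Lemma \ref{parity}).
\item At the prime $3$, it uses the Serre--Rost invariant $g_3$ and the theorem that $g_3$ detects division algebras. We compare the degrees of two polynomials (Lemma \ref{cubic}).
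\item For $E_6$, it uses flat cohomology and proves that the Rost invariant has trivial kernel. We reduce to type $G_2$ by looking at the explicit cubic form (Lemma \ref{forms}).
\end{itemize}
The results that we quote are classical facts about quadratic forms, octonion and Albert algebras, and their groups. They are stated where they are first needed.

\subsection*{Notation and conventions}
We write $\kb$ for an algebraic closure of $k$, and a subscript $K$ for extension of scalars to $K$. A quadratic form is \emph{nonsingular} if its polar bilinear form is nondegenerate.

Suppose that a variety $X$ has a zero-cycle of degree $d$. Then so does $X_K$ for every field $K\supseteq k$. Also, if $m\nmid d$, then $X$ has a closed point whose degree is not divisible by $m$. We use both facts freely.

To prove the theorem it is enough to find a separable extension $K/k$ of degree dividing $d$ with $X(K)\neq\emptyset$. Over a finite field the torsor is trivial by Lang's theorem, so \emph{we assume throughout that $k$ is infinite}.

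\section{Quadratic and cubic form preliminaries}\label{prelim}

Springer's theorem says that an anisotropic quadratic form stays anisotropic over an extension of odd degree. Consequently, nonsingular forms that become isometric over such an extension are isometric \cite{Sp}, \cite[\S18]{EKM}.

We need the following facts about an octonion algebra $C$ with norm $n$ and trace $t(x)=n(x,1)$; see \cite[Chs.~1, 2]{SV}. The form $n$ is nonsingular, and isomorphisms preserve $n$ and $t$. Octonion algebras with similar norms are isomorphic. If $n$ is isotropic, then it is hyperbolic and $C$ is the split octonion algebra; otherwise $C$ is a division algebra and is split by a separable quadratic extension. The algebraic group $\Aut(C)$ is connected. The norm and trace of a second algebra $C'$ are written $n'$ and $t'$.

\begin{lem}\label{parity}
Let $C,C'$ be octonion $k$-algebras, let $K/k$ be a quadratic field extension, possibly inseparable, and let $f\colon C_K\to C'_K$ be an isomorphism. Then $f(x)\in C'$ for some nonscalar $x\in C$.
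\end{lem}

\begin{proof}
Consider the $k$-linear map $\delta\colon C\to C'_K/C'$ induced by $f$. Its kernel contains $1$ and $\dim C=8$, so it suffices to show that $\delta$ has even rank. To compute the rank we extend scalars to $\kb$. This turns $K$ into $\kb\times\kb$ or into $\kb[\varepsilon]$ with $\varepsilon^2=0$. Identify $C_{\kb}$ with $C'_{\kb}$ by means of the first component of $f$, respectively of $f\bmod\varepsilon$.

In the first case $f(x)=(x,gx)$ for an automorphism $g$ of $C_{\kb}$, and $\delta$ is $g-1$. For an element $g$ of the orthogonal group of $n$, the parity of $\rank(g-1)$ is its Dickson invariant (given by the sign of $\det g$ in characteristic $\neq2$), see \cite[Ch.~11]{Tay}. This invariant vanishes on the connected group $\Aut(C)$.

In the second case $f(x)=x+\varepsilon Dx$ for a linear map $D$, and $\delta$ is $D$. As $f$ preserves the norm, $n(x,Dx)=0$ for all $x$. Thus $\rank D$ is the rank of the alternating form $n(x,Dy)$, which is even.
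\end{proof}

The next statement is the case of $3$-Pfister forms of the main result of \cite[\S1]{GH}. The reduction to a quadratic extension by a Sylow subgroup comes from there. The form $q$ below is the usual Albert form of the pair $C,C'$, and the use of spanning by isotropic vectors in characteristic $2$ is as in \cite{BGT}.

\begin{prop}\label{two}
Let $C,C'$ be octonion $k$-algebras, and let $X$ be a $k$-variety with a zero-cycle of degree $d$. Suppose that $C_K\cong C'_K$ for every field $K\supseteq k$ with $X(K)\ne\emptyset$. If $d$ is odd, then $C\cong C'$. If $d$ is even, then a separable extension of degree dividing $\gcd(d,4)$ splits both $C$ and $C'$.
\end{prop}

\begin{proof}
For $d$ odd, apply Springer's theorem to $n$ and $n'$. Let $d$ be even. If $4\mid d$, or if one of the algebras is already split, we split them one after the other. So suppose that $d\equiv2\bmod4$ and that both are division algebras.

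The vector $e=(1,1)$ of $C\oplus C'$ is isotropic for $n\perp-n'$. Hence $q(x,x')=n(x)-n'(x')$ is a nonsingular quadratic form on
\[
V=e^\perp/ke=\{(x,x') : t(x)=t'(x')\}/ke.
\]
We claim that $q$ is isotropic. Let $k'$ be the fixed field of a Sylow $2$-subgroup of the absolute Galois group of $k$, replaced by its perfect closure if the characteristic is odd. Finite subextensions of $k'/k$ have odd degree, and finite extensions of $k'$ have degree a power of $2$. Since $4\nmid d$, the variety $X_{k'}$ has a closed point of degree $1$ or $2$, and over its residue field there is an isomorphism $f$ from $C$ to $C'$. By Lemma \ref{parity}, or trivially in degree $1$, some nonscalar $x\in C_{k'}$ has $f(x)\in C'_{k'}$. Then $(x,f(x))$ is a nonzero isotropic vector of $V_{k'}$, and the claim follows from Springer's theorem.

Choose $(x,x')$ representing a nonzero isotropic vector of $V$. In characteristic $2$ we can arrange that $t(x)\ne0$: in that case $t(x)$ is a well-defined nonzero linear form on $V$, and a nonsingular isotropic space is spanned by its isotropic vectors. The element $x$ is not a scalar. Otherwise, subtracting a multiple of $e$ would give $x=0$, then $n'(x')=0$, and so $x'=0$. Since $n$ is anisotropic, the polynomial
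\[
n(T-x)=T^2-t(x)T+n(x)=n'(T-x')
\]
has no root in $k$. It is therefore irreducible, and it is separable by our choice of $x$. If $\theta$ is a root, then $\theta-x$ and $\theta-x'$ are nonzero elements of norm $0$ over $k(\theta)$. So $k(\theta)$ splits both algebras.
\end{proof}

Now let $J$ be an Albert algebra with cubic norm $N$. It has a quadratic map $x\mapsto x^\sharp$ from $J$ to $J$ satisfying, in all scalar extensions, the \emph{adjoint identity}
\begin{equation}\label{adj}
(x^\sharp)^\sharp=N(x)\,x,
\end{equation}
see \cite{McC} or \cite[\S33]{GPR}. The following lemma is known: it follows from the properties of $g_3$ established in \cite{Ro,PR1,PR2}. The direct proof below is modelled on Springer's proof of his theorem.

\begin{lem}\label{cubic}
If $N$ is anisotropic, then it stays anisotropic over every finite extension of degree prime to $3$.
\end{lem}

\begin{proof}
By passing through a tower, it suffices to treat simple extensions. Suppose that $N$ is isotropic over a field $K=k[T]/(p)$, where $r=\deg p$ is prime to $3$ and as small as possible. There is a nonzero $z\in J_K$ with $z^\sharp=0$. Indeed, if $v\ne0$ and $N(v)=0$, then by \eqref{adj} one of $v$, $v^\sharp$ will do.

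Lift $z$ to $x\in J\otimes k[T]$ of degree $m<r$. Dividing by a common factor, which only rescales $z$, we may assume that the coordinates of $x$ have greatest common divisor $1$. Since $p$ divides $x^\sharp$, its square divides $(x^\sharp)^\sharp=N(x)x$. Therefore
\[
N(x)=p^2h\qquad\text{for some }h\in k[T].
\]
As $N$ is anisotropic over $k$, the degree of $N(x)$ is exactly $3m$. So $\deg h=3m-2r$ is less than $r$ and prime to $3$, and the same is true of the degree of some irreducible factor $p_1$ of $h$. But $x\bmod p_1$ is a nonzero vector of norm $0$ over $k[T]/(p_1)$. This contradicts the minimality of $r$.
\end{proof}

\begin{cor}\label{three}
Let $J$ be an Albert $k$-algebra, and let $X$ be a $k$-variety with a zero-cycle of degree $d$. Suppose that $J_K$ is reduced for every field $K\supseteq k$ with $X(K)\neq\emptyset$. Then $J$ becomes reduced over a separable extension of degree dividing $\gcd(d,3)$.
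\end{cor}

\begin{proof}
We may assume that $N$ is anisotropic. Then $3\mid d$ by Lemma \ref{cubic}. We finish with a cubic subfield, as in the argument of Petersson in \cite[\S3]{GH}. The $x$ for which the cubic polynomial $N(T\cdot1-x)$ has distinct roots form an open subset of $J$, which is nonempty over $\kb$ (take a diagonal matrix with distinct entries). As $k$ is infinite, there is such an $x$ in $J$, and it is not a scalar. If $\theta$ is a root, then $\theta\cdot1-x$ is a nonzero vector of norm $0$ over $k(\theta)$. In particular no root lies in $k$, so $k(\theta)$ is the required separable cubic extension.
\end{proof}

\section{Proof of Theorem \ref{MT}: type $G_2$}\label{G2}

We have $G=\Aut(C)$ and $X=\Iso(C',C)$ for octonion $k$-algebras $C$ and $C'$ \cite[Ch.~IX]{GPR}. Thus $X(K)\ne\emptyset$ if and only if $C_K\cong C'_K$. By Proposition \ref{two}, this happens for a separable extension $K$ of degree dividing $\gcd(d,4)$. \qed

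\section{Proof of Theorem \ref{MT}: type $F_4$}\label{F4}

We recall the classical description of reduced Albert algebras, valid in all characteristics. Each one is a hermitian matrix algebra $\Her_3(C,\Gamma)$, where $C$ is an octonion algebra and $\Gamma=(\gamma_1,\gamma_2,\gamma_3)\in(\kx)^3$ \cite[39.6, 41.1]{GPR}. Two such algebras are isomorphic if and only if the quadratic forms
\begin{equation}\label{invs}
n\qquad\text{and}\qquad\qf{1,\gamma_2\gamma_3,\gamma_3\gamma_1,\gamma_1\gamma_2}\otimes n
\end{equation}
of the one are isometric to those of the other \cite[41.7, 41.8, 41.21]{GPR}.

Now $G=\Aut(J)$ and $X=\Iso(J',J)$ for Albert algebras $J$ and $J'$, with $J$ reduced. By Corollary \ref{three}, $J'$ becomes reduced over a separable extension of degree dividing $\gcd(d,3)$. Replace $k$ by this extension. Since $\gcd(d,3)\gcd(d,4)$ divides $d$, it remains to find a point of $X$ over a separable extension of degree dividing $\gcd(d,4)$.

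Write $J=\Her_3(C,\Gamma)$ and $J'=\Her_3(C',\Gamma')$. If $d$ is odd, the forms \eqref{invs} of $J$ and $J'$ agree by Springer's theorem, so $J\cong J'$. If $d$ is even, Proposition \ref{two} applies, because $J_K\cong J'_K$ implies $C_K\cong C'_K$. Over the extension that it provides, the forms \eqref{invs} of both algebras are hyperbolic, so the algebras are isomorphic. \qed

\section{The cubic form for $E_6$}

This section puts the groups of type $E_6$ in the theorem, and their torsors, into explicit form. The statements are classical (compare \cite{Ti} and \cite[41.8]{GPR}), and we include short proofs.

Let $N_0$ be the norm of the split Albert algebra $J_0$. Its isometry group is the split simply connected group of type $E_6$, for which $J_0$ is the minuscule representation of highest weight $\omega_1$. Over $\kb$ this group is transitive on the vectors of norm $1$. See \cite[\S15]{GPR2} and \cite[3.16]{Asch}.

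Call a cubic form over $k$ an \emph{Albert cubic} if it becomes isometric to $N_0$ over $\kb$. \emph{Every Albert cubic $N$ is a scalar multiple of the norm of an Albert algebra.} Indeed, choose a vector $e$ over $k$ with $N(e)\ne0$. By transitivity, the pair $(N/N(e),e)$ becomes isomorphic to $(N_0,1)$ over $\kb$. Springer's construction \cite{McC} expresses the Jordan structure of $J_0$ by rational formulas in $N_0$ and $1$, and the same formulas define an Albert $k$-algebra with norm $N/N(e)$.

For an octonion algebra $C$, let $N_C$ be the following cubic form on $k^3\oplus C^3$:
\[
N_C(a,b,c;x,y,z)=abc-a\,n(x)-b\,n(y)-c\,n(z)+t(xyz).
\]

\begin{lem}\label{forms}
\begin{enumerate}
\item[(i)] Every isotropic Albert cubic is isometric to some $N_C$.
\item[(ii)] The forms $N_C$ and $N_{C'}$ are isometric if and only if $C\cong C'$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) The cubic is a scalar multiple of the norm of a reduced Albert algebra $\Her_3(C,\Gamma)$. By \cite[36.4]{GPR}, that norm is
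\[
abc-\gamma_2\gamma_3\,a\,n(x)-\gamma_3\gamma_1\,b\,n(y)-\gamma_1\gamma_2\,c\,n(z)+\gamma_1\gamma_2\gamma_3\,t(xyz).
\]
Substituting $\gamma_1a,\gamma_2b,\gamma_3c$ for $a,b,c$ turns it into $\gamma_1\gamma_2\gamma_3N_C$. Any scalar factor $\lambda\in\kx$ can now be absorbed, because
\[
\lambda N_C(a,b,c;x,y,z)=N_C(\lambda^{-1}a,\lambda b,\lambda c;\lambda x,y,z).
\]

(ii) Only ``only if'' needs proof, and it is clear when both algebras are split. So let $C$ be a division algebra. For a cubic form $N$ and a vector $v$, let $q_v(w)$ be the coefficient of $s$ in $N(w+sv)$; it is a quadratic form in $w$. At $v'=(1,0,0;0,0,0)$ all partial derivatives of $N_{C'}$ vanish, and $q_{v'}=bc-n'(x)$. An isometry sends $v'$ to a nonzero vector $v=(a_0,b_0,c_0;x_0,y_0,z_0)$ at which all partial derivatives of $N_C$ vanish. In particular
\[
n(x_0)=b_0c_0,\qquad n(y_0)=c_0a_0,\qquad n(z_0)=a_0b_0.
\]
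Since $n$ is anisotropic, $a_0,b_0,c_0$ are not all zero. By cyclic symmetry we may take $a_0\ne0$. On the subspace $a=y=z=0$, the form $q_v$ is $a_0(bc-n(x))$, which is nonsingular of dimension $10$. As $q_v\cong q_{v'}$ has rank $10$, this subspace maps isometrically onto the quotient by the radical of $q_v$. Hence $a_0(bc-n(x))$ and $bc-n'(x)$ are isometric $10$-dimensional forms. Cancelling a hyperbolic plane gives $a_0n\cong n'$, so $C\cong C'$.
\end{proof}

\begin{lem}\label{group}
Let $G$ be simply connected of type $E_6$, and either split or of index \oEiso. Then $G$ is the isometry group of some $N_C$.
\end{lem}

\begin{proof}
In both cases $G$ has inner type and $\alpha_1$ is circled. So $G$ has a maximal parabolic $k$-subgroup $P$ belonging to $\alpha_1$, and $\omega_1$ is a $k$-character of $P$. Let $V$ be the dual of the space of sections of the associated ample line bundle on $G/P$. It is a representation of $G$ over $k$ that becomes $J_0$ over $\kb$. The base point of $G/P$ gives a $k$-line in $V$ on which $P$ acts by $\omega_1$.

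By transitivity, the $G$-invariant cubic forms on $V_{\kb}$ are the multiples of $N_0$. Taking invariants commutes with field extension, so $V$ carries a nonzero invariant cubic form $N$ over $k$. It is an Albert cubic with isometry group $G$. It vanishes on the line above, since the cube of the character $\omega_1$ is nontrivial. Now apply Lemma \ref{forms}(i).
\end{proof}

\section{Proof of Theorem \ref{MT}: type $E_6$}\label{E6}

By Lemma \ref{group}, $G$ is the isometry group of some $N_C$. Twisting $N_C$ by $X$ gives an Albert cubic $N'$ with $X=\Iso(N',N_C)$. The form $N'$ is a multiple of the norm of an Albert algebra, and it is isotropic over every field where $X$ has a point. By Corollary \ref{three}, it becomes isotropic over a separable extension of degree dividing $\gcd(d,3)$. Replace $k$ by this extension.

By Lemma \ref{forms}, we now have $N'\cong N_{C'}$ for an octonion algebra $C'$, and $X(K)\ne\emptyset$ if and only if $C_K\cong C'_K$. As in \S\ref{G2}, Proposition \ref{two} gives a point of $X$ over a further separable extension of degree dividing $\gcd(d,4)$. The total degree divides $d$, and the theorem is proved. \qed

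\section{Final remarks}

The closed point constructed above has degree dividing $\gcd(d,4)$ in type $G_2$, and $\gcd(d,12)$ in types $F_4$ and $E_6$.

The proof of Lemma \ref{cubic} uses nothing about Albert algebras except \eqref{adj}. The lemma therefore holds for every cubic form that admits a quadratic map satisfying this identity.

For a group $\Aut(J)$ with $J$ a division algebra, the argument of \S\ref{F4} still settles \eqref{ques} for $X=\Iso(J',J)$ provided that $3\mid d$ and a single separable cubic extension makes both $J$ and $J'$ reduced. It gives no information when $3\nmid d$. As explained in \cite[\S6]{GH}, the case $d=1$ is tied to the problem of classifying Albert algebras by their cohomological invariants.

\begin{thebibliography}{GPR23}

\bibitem[As]{Asch} M.~Aschbacher, \emph{The $27$-dimensional module for $E_6$. I}, Invent. Math. \textbf{89} (1987), 159--195.

\bibitem[BGT]{BGT} K.~J. Becher, N.~Grenier-Boley, and J.-P. Tignol, \emph{Transfer of quadratic forms and of quaternion algebras over quadratic field extensions}, arXiv:1610.06096.

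\bibitem[BP]{BP} J.~Black and R.~Parimala, \emph{Totaro's question for simply connected groups of low rank}, Pacific J. Math. \textbf{269} (2014), 257--267.

\bibitem[EKM]{EKM} R.~Elman, N.~Karpenko, and A.~Merkurjev, \emph{The algebraic and geometric theory of quadratic forms}, Amer. Math. Soc., 2008.

\bibitem[GH]{GH} S.~Garibaldi and D.~W. Hoffmann, \emph{Totaro's question on zero-cycles on $G_2$, $F_4$ and $E_6$ torsors}, J. London Math. Soc. (2) \textbf{73} (2006), 325--338. Section numbers refer to arXiv:math/0412148.

\bibitem[GPR23]{GPR2} S.~Garibaldi, H.~P. Petersson, and M.~L. Racine, \emph{Albert algebras over $\mathbb{Z}$ and other rings}, Forum Math. Sigma \textbf{11} (2023); arXiv:2205.09896.

\bibitem[GPR24]{GPR} S.~Garibaldi, H.~P. Petersson, and M.~L. Racine, \emph{Albert algebras over commutative rings}, Cambridge Univ. Press, 2024.

\bibitem[GS]{GS} R.~Gordon-Sarney and V.~Suresh, \emph{Totaro's question on zero-cycles on torsors}, Duke Math. J. \textbf{167} (2018); arXiv:1702.00516.

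\bibitem[McC]{McC} K.~McCrimmon, \emph{The Freudenthal--Springer--Tits constructions of exceptional Jordan algebras}, Trans. Amer. Math. Soc. \textbf{139} (1969), 495--510.

\bibitem[PR96]{PR1} H.~P. Petersson and M.~L. Racine, \emph{An elementary approach to the Serre--Rost invariant of Albert algebras}, Indag. Math. (N.S.) \textbf{7} (1996), 343--365.

\bibitem[PR97]{PR2} H.~P. Petersson and M.~L. Racine, \emph{The Serre--Rost invariant of Albert algebras in characteristic three}, Indag. Math. (N.S.) \textbf{8} (1997), 543--548.

\bibitem[Ro]{Ro} M.~Rost, \emph{A (mod $3$) invariant for exceptional Jordan algebras}, C. R. Acad. Sci. Paris S\'er. I \textbf{313} (1991), 823--827.

\bibitem[Sp]{Sp} T.~A. Springer, \emph{Sur les formes quadratiques d'indice z\'ero}, C. R. Acad. Sci. Paris \textbf{234} (1952), 1517--1519.

\bibitem[SV]{SV} T.~A. Springer and F.~D. Veldkamp, \emph{Octonions, Jordan algebras and exceptional groups}, Springer, 2000.

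\bibitem[Ta]{Tay} D.~E. Taylor, \emph{The geometry of the classical groups}, Heldermann, 1992.

\bibitem[Ti]{Ti} J.~Tits, \emph{Classification of algebraic semisimple groups}, Proc. Sympos. Pure Math. \textbf{9}, Amer. Math. Soc., 1966, 33--62.

\bibitem[To]{Tot} B.~Totaro, \emph{Splitting fields for $E_8$-torsors}, Duke Math. J. \textbf{121} (2004), 425--455.

\end{thebibliography}

\end{document}
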